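\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\oD}{\overline{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Equivariant symbol calculus on the supercircle:\\
a short proof via the ghost Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gargoubi, Mellouli and Ovsienko determined when the $\osp(1|2)$-module of
differential operators between weighted densities on $S^{1|1}$ is isomorphic to
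its module of symbols, and computed the equivariant symbol map. We give a short,
self-contained proof of their theorem, including the explicit formula and all
resonant cases. The proof rests on one fact: the ghost Casimir operator acts on
differential operators by a bidiagonal matrix.
\end{abstract}

\section{Introduction}

Equivariant symbol calculus (see \cite{LO,DLO}) selects a total symbol for
differential operators by asking it to commute with a finite-dimensional algebra
of symmetries. On the contact supercircle $S^{1|1}$ this algebra is
$\osp(1|2)$. Operators on functions were treated in \cite{CMZ}, and operators
between densities of arbitrary weights by Gargoubi, Mellouli and
Ovsienko \cite{GMO}.

Let $\cD_{\lambda,\mu}$ be the module of differential operators from
$\lambda$-densities to $\mu$-densities, and let $\cS_\delta$, where
$\delta=\mu-\lambda$, be its module of symbols. The weights are called
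\textit{resonant} if
\begin{equation}
\label{Res}
\delta=\frac m2,\qquad m=1,2,3,\dots
\end{equation}
The main theorem of \cite{GMO} states that for non-resonant weights there is
exactly one equivariant symbol map $\cD_{\lambda,\mu}\to\cS_\delta$, and gives
its coefficients. It also states that for resonant weights the two modules are
isomorphic precisely when
\begin{equation}
\label{Exc}
(\lambda,\mu)=\Big(\frac{1-m}{4},\,\frac{1+m}{4}\Big),\qquad m\ \text{odd}.
\end{equation}

The proof in \cite{GMO} combines three methods. Existence and the formula come
from a system of four families of recurrences, uniqueness from the locality
theorem of \cite{LO}, and the resonant case from the non-triviality of a
1-cocycle. Working with polynomial coefficients, Conley \cite{Con} obtained
non-resonant existence and uniqueness more quickly, from the eigenspaces of the
Casimir operator; this method goes back to \cite{DLO}, see also \cite{MNR} for
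$S^{1|2}$. In his approach the coefficients need a separate calculation with
lowest weight vectors, and the splitting criterion for resonant weights in
\cite{Con2} is obtained by adapting the cocycle argument of \cite{GMO}.

Our only tool is the \textit{ghost Casimir operator} $G$, a square root of the
suitably shifted Casimir operator. We show that
$$
G(a\,\oD^k)=t_k\,a\,\oD^k+b_k\,D(a)\,\oD^{k-1}
$$
with explicit constants $t_k$ and $b_k$, and we read the whole theorem off this
formula. The weights are non-resonant exactly when the $t_k$ are distinct. The
symbol map is then the map that diagonalizes $G$, and its coefficients are
products because $G$ is bidiagonal. In the case (\ref{Res}) one has
$t_m=t_{m-1}$, so $G$ has a Jordan block unless $b_m=0$; and $b_m=0$ is the
condition (\ref{Exc}).

The ghost Casimir element is well known, see \cite{Pin,Les,ABF,Gor}. Its action
on densities and the constants $c_k$ used below both appear in
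\cite[Section 3]{Con}, and we claim no novelty for separating symbols by their
eigenvalues. What is new here, to our knowledge, is the bidiagonal formula and
its use to obtain the explicit symbol map and the resonant case from the same
argument. No result of the cited papers is needed in the proof.

\section{Densities and differential operators on the supercircle}

We follow the notation of \cite{GMO}. The $\osp(1|2)$-action considered there is
a local one, written in an adapted chart. Accordingly, the coordinate $x$ runs
over an open interval of $\bbR$, possibly all of $\bbR$. Charts are glued in
Section \ref{GlobSect}.

\subsection{The $\osp(1|2)$-action on densities}

A function on $S^{1|1}$ has the form $f=f_0(x)+\xi f_1(x)$, where $f_0,f_1$ are
smooth and complex-valued and $\xi$ is odd. Put $\eps(f)=f_0-\xi f_1$ and
$$
D=\partial_\xi+\xi\,\partial_x,\qquad \oD=\partial_\xi-\xi\,\partial_x .
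$$
Then $D^2=-\oD^2=\partial_x$, and $D$ anticommutes with $\oD$ and with $\eps$.

The Lie superalgebra $\osp(1|2)$ is generated by the odd contact vector fields
$u=D$ and $v=xD$. Their squares are $u^2=\partial_x$ and
$v^2=x^2\partial_x+x\xi\,\partial_\xi$, so that
\begin{equation}
\label{Rel}
[u^2,v]=u,\qquad [v^2,u]=-v .
\end{equation}
Since $u^2=\frac12[u,u]$ and $v^2=\frac12[v,v]$, these relations hold in every
module.

The module $\cF_\nu$ of \textit{densities of weight} $\nu\in\bbC$ consists of
the expressions $f\alpha^\nu$, where $\alpha=dx+\xi\,d\xi$. On the coefficient
$f$, the generator $u$ acts by $D$ and the generator $v$ by
$v_\nu=xD+2\nu\xi$. In components,
\begin{equation}
\label{Comp}
D(f)=f_1+\xi f_0',\qquad \oD(f)=f_1-\xi f_0',\qquad
v_\nu(f)=xf_1+\xi\,(xf_0'+2\nu f_0).
\end{equation}
Composing these formulas gives the two identities that we shall need:
\begin{align}
\label{IdOne}
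D\,v_\nu-v_\nu D-\tfrac12&=\big(2\nu-\tfrac12\big)\,\eps,\\
\label{IdTwo}
v_{\nu+\frac12}\,\oD+\oD\,v_\nu&=2\nu .
\end{align}

\subsection{Operators and symbols}

Since $\partial_x=-\oD^2$ and $\partial_\xi=\oD-\xi\oD^2$, a differential
operator $A:\cF_\lambda\to\cF_\mu$ is a finite sum $\sum_k a_k\oD^k$ with
uniquely determined functions $a_k$. These operators form the module
$\cD_{\lambda,\mu}$; for $A$ of parity $p(A)$ the action is
$$
u\cdot A=D\circ A-(-1)^{p(A)}A\circ D,\qquad
v\cdot A=v_\mu\circ A-(-1)^{p(A)}A\circ v_\lambda .
$$
We write $\cD^{k/2}_{\lambda,\mu}$ for the operators of degree at most $k$ in
$\oD$; this space is zero for $k<0$.

\begin{lem}
\label{ActLem}
Put $c_{2s}=s$ and $c_{2s+1}=s+2\lambda$ for $s=0,1,2,\dots$ Then
$$
u\cdot(a\,\oD^k)=D(a)\,\oD^k,\qquad
v\cdot(a\,\oD^k)=v_{\delta-\frac k2}(a)\,\oD^k+c_k\,\eps(a)\,\oD^{k-1}.
$$
\end{lem}

\begin{proof}
The first formula holds because $D$ anticommutes with $\oD$. Since $c_0=0$ and
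$c_{k+1}=2\lambda+k-c_k$, induction on $k$ using (\ref{IdTwo}) gives
$$
v_{\lambda+\frac k2}\,\oD^k-(-1)^k\,\oD^k\,v_\lambda=c_k\,\oD^{k-1}.
$$
The second formula follows from this and the Leibniz rule
$v_\mu\circ a=v_{\delta-\frac k2}(a)+\eps(a)\,v_{\lambda+\frac k2}$.
\end{proof}

The graded module associated with the filtration by the
$\cD^{k/2}_{\lambda,\mu}$ is therefore
$$
\cS_\delta=\bigoplus_{k\ge0}\cF_{\delta-\frac k2},
$$
the \textit{module of symbols}. We abbreviate $e_k=\alpha^{\delta-\frac k2}$.
The symbol $a\,e_k$ has degree $k$ and the same parity as $a\,\oD^k$.

\section{The ghost Casimir operator}

On a $\bbZ_2$-graded $\osp(1|2)$-module, let $P$ be the operator equal to $1$ on
even vectors and to $-1$ on odd ones. Define
$$
T=uv-vu-\tfrac12,\qquad G=TP .
$$
Every even homomorphism of modules commutes with $G$.

\begin{lem}
\label{GhostLem}
The operator $G$ commutes with the action of $\osp(1|2)$.
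\end{lem}

\begin{proof}
By (\ref{Rel}), $Tu+uT=[u^2,v]-u=0$ and $Tv+vT=-[v^2,u]-v=0$. The operator $P$
also anticommutes with $u$ and $v$.
\end{proof}

\begin{prop}
\label{KeyProp}
On $\cS_\delta$ and on $\cD_{\lambda,\mu}$ one has, respectively,
\begin{equation}
\label{Key}
G(a\,e_k)=t_k\,a\,e_k,\qquad
G(a\,\oD^k)=t_k\,a\,\oD^k+b_k\,D(a)\,\oD^{k-1},
\end{equation}
where $t_k=(-1)^k\big(2\delta-k-\frac12\big)$ and $b_k=2(-1)^kc_k$.
\end{prop}

\begin{proof}
Lemma \ref{ActLem}, the identity (\ref{IdOne}) and $D\eps-\eps D=2D\eps$ give
$$
T(a\,\oD^k)=\big(2\delta-k-\tfrac12\big)\,\eps(a)\,\oD^k
+2c_k\,D(\eps(a))\,\oD^{k-1}.
$$
For symbols the last term is absent. In both modules, $P$ replaces $a$ by
$(-1)^k\eps(a)$.
\end{proof}

If $j+k$ is even, then $t_j-t_k=\pm(k-j)$; if $j+k$ is odd, then
$t_j-t_k=\pm(4\delta-j-k-1)$. So for $j\ne k$,
\begin{equation}
\label{Coll}
t_j=t_k\quad\Longleftrightarrow\quad j+k\ \text{is odd and equals}\ 4\delta-1 .
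\end{equation}
In particular, the $t_k$ are pairwise distinct if and only if the weights are
non-resonant.

\section{Equivariant symbol and quantization maps}

\subsection{The main theorem}

A \textit{symbol map} is a linear map $\sigma:\cD_{\lambda,\mu}\to\cS_\delta$
such that
\begin{equation}
\label{Symb}
\sigma(a\,\oD^k)=a\,e_k+\text{terms of degree less than }k .
\end{equation}
It is bijective by triangularity, and its inverse is a \textit{quantization
map}. As usual for morphisms of supermodules, we take $\sigma$ to be even;
Proposition \ref{ParProp} shows that this is in fact automatic for equivariant
maps. Neither locality nor continuity is assumed. Below, $[\,\cdot\,]$ is the
integer part and $\binom zq=z(z-1)\cdots(z-q+1)/q!$.

\begin{thm}[{\cite[Theorem 6.1]{GMO}}]
\label{MainThm}
(i) For non-resonant weights there is exactly one $\osp(1|2)$-equivariant symbol
map. It is given by
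\begin{equation}
\label{Main}
\sigma(a\,\oD^k)=\sum_{n=0}^k(-1)^{\left[\frac{n+1}2\right]}\,
\frac{\dbinom{\left[\frac k2\right]}{n_0}
\dbinom{\left[\frac{k-1}2\right]+2\lambda}{n_1}}
{\dbinom{2\delta+n-k-1}{\left[\frac{n+1}2\right]}}\;
D^n(a)\,\alpha^{\delta+\frac{n-k}2},
\end{equation}
where $n_0=\left[\frac{2n+1-(-1)^{n+k}}4\right]$ and
$n_1=\left[\frac{2n+1+(-1)^{n+k}}4\right]$.

(ii) For the resonant weights (\ref{Exc}) an equivariant symbol map exists. For
all other resonant weights, no linear bijection
$\cD_{\lambda,\mu}\to\cS_\delta$ commutes with $\osp(1|2)$.
\end{thm}

\subsection{Proof of Theorem \ref{MainThm}}

In parts A and B the weights are non-resonant. The summands of $\cS_\delta$ are
then the eigenspaces of $G$, so they are preserved by every operator commuting
with $G$. Hence:
\begin{itemize}
\item[($*$)] \textit{an operator on $\cS_\delta$ that commutes with $G$ and
strictly lowers the degree is zero.}
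\end{itemize}

\textbf{A. Construction of the symbol map}.
Set
\begin{equation}
\label{Prod}
\sigma(a\,\oD^k)=\sum_{j=0}^k\beta^k_j\,D^{k-j}(a)\,e_j,
\qquad
\beta^k_j=\prod_{i=j+1}^k\frac{b_i}{t_j-t_i}.
\end{equation}
This is an even symbol map. For $j<k$ we have
$t_j\beta^k_j=t_k\beta^k_j+b_k\beta^{k-1}_j$, which by (\ref{Key}) says that
$G\sigma=\sigma G$. Let $X$ be $u$ or $v$. The operator $\sigma X\sigma^{-1}-X$
on $\cS_\delta$ commutes with $G$ by Lemma \ref{GhostLem}, and lowers the degree
by Lemma \ref{ActLem}. It vanishes by ($*$), so $\sigma$ is equivariant.

It remains to write $\beta^k_j$ in terms of binomial coefficients. Put $n=k-j$
and $q=\left[\frac{n+1}2\right]$. The $i$-th factor in (\ref{Prod}) is
$$
\frac{c_i}{r}\quad\text{if}\quad i=j+2r,
\qquad\qquad
-\frac{c_i}{2\delta-j-r}\quad\text{if}\quad i=j+2r-1 .
$$
Among $j+1,\dots,k$ there are $n_0$ even and $n_1$ odd indices. The $c_i$ with
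even index descend in steps of one from $\left[\frac k2\right]$, and those with
odd index from $\left[\frac{k-1}2\right]+2\lambda$. Therefore
$$
\beta^k_j=(-1)^q\,
\frac{n_0!\,\dbinom{\left[\frac k2\right]}{n_0}\;
n_1!\,\dbinom{\left[\frac{k-1}2\right]+2\lambda}{n_1}}
{(n-q)!\;q!\,\dbinom{2\delta-j-1}{q}} .
$$
The factorials cancel because $\{n_0,n_1\}=\{q,n-q\}$, and we obtain
(\ref{Main}).

\medskip
\textbf{B. Uniqueness}.
If $\sigma'$ is another equivariant symbol map, then $\sigma'\sigma^{-1}-\Id$
commutes with $G$ and lowers the degree. By ($*$), $\sigma'=\sigma$.

\medskip
\textbf{C. Resonant weights}.
Let $\delta=\frac m2$. We have $c_m=\frac m2\ne0$ for even $m$, and
$c_m=\frac{m-1}2+2\lambda$ for odd $m$. Thus $b_m=0$ if and only if (\ref{Exc})
holds.

Suppose that $b_m=0$. By Lemma \ref{ActLem}, $\cD_{\lambda,\mu}$ is the direct
sum of two submodules, spanned by the $a\,\oD^k$ with $k<m$ and with $k\ge m$
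respectively. Two indices with sum $2m-1$ lie in different ranges, so by
(\ref{Coll}) the $t_k$ are distinct within each range. The first paragraph of
part A now applies to each submodule, with $j$ in (\ref{Prod}) restricted to the
range containing $k$. This gives an equivariant symbol map.

Suppose that $b_m\ne0$, and put $t=t_m=t_{m-1}=\pm\frac12$. On the quotient
$\cD^{m/2}_{\lambda,\mu}/\cD^{(m-2)/2}_{\lambda,\mu}$, formula (\ref{Key}) reads
$G=t+N$, where
$$
N(a\,\oD^m)=b_m\,D(a)\,\oD^{m-1},\qquad N(a\,\oD^{m-1})=0 .
$$
Here $N\ne0$ and $N^2=0$, so $T^2=G^2=\frac14+2tN$ is not diagonalizable on this
quotient. Diagonalizability passes to invariant subspaces and to quotients,
hence $T^2$ is not diagonalizable on $\cD_{\lambda,\mu}$. On $\cS_\delta$ it is
diagonal. Since $T^2$ is a polynomial in $u$ and $v$, no linear bijection
intertwines the two actions. \qed

\begin{rmk}
For non-resonant weights, $Q=\sigma^{-1}$ sends $a\,e_k$ to the
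$t_k$-eigenvector of $G$ with leading term $a\,\oD^k$. So (\ref{Key}) also
gives the quantization map of \cite[Proposition 6.3]{GMO}, in product form:
$$
Q(a\,e_k)=\sum_{j=0}^k\Big(\prod_{i=j}^{k-1}\frac{b_{i+1}}{t_k-t_i}\Big)\,
D^{k-j}(a)\,\oD^j .
$$
\end{rmk}

\subsection{Parity and change of charts}
\label{GlobSect}

We check that nothing was lost by taking symbol maps to be even and by working
in one chart.

\begin{prop}
\label{ParProp}
For non-resonant weights, a linear map $\sigma'$ that satisfies (\ref{Symb}) and
commutes with $u$ and $v$ equals $\sigma$, even if it is not assumed to preserve
parity.
\end{prop}

\begin{proof}
Let $\varphi:\cF_{\delta-\frac k2}\to\cF_{\delta-\frac j2}$, $j<k$, be a
component of $\sigma'\sigma^{-1}-\Id$. Its even and odd parts both commute with
$u$ and $v$. The even part vanishes by ($*$), so $\varphi$ is odd and
anticommutes with $G$. Thus $\varphi=0$ unless $t_j=-t_k$, that is, unless $j+k$
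is even and equals $4\delta-1$.

In that case $s=2\delta-k\in\frac12+\bbZ$, and $\varphi$ interchanges functions
of $x$ and multiples of $\xi$. Fix a point $x_0$ and put $y=x-x_0$. The equation
$yf'+sf=g$ has a smooth solution $f(x)$ for every smooth $g(x)$. Indeed, for
$g=y^n$ take $f=y^n/(n+s)$, and for a Taylor remainder $g=y^nh(y)$ with $n+s>0$
take $f=y^n\int_0^1\tau^{n+s-1}h(\tau y)\,d\tau$. By (\ref{Comp}), the element
$w=v-x_0u$ satisfies $w(f)=\xi g$. Write $\varphi(f)=\xi f_1$. Then
$\varphi(\xi g)=w(\xi f_1)=yf_1$ vanishes at $x_0$. As $x_0$ is arbitrary,
$\varphi(\xi g)=0$, and so $\varphi(g)=u\,\varphi(\xi g)=0$.
\end{proof}

Now fix a projective structure on $S^{1|1}$, that is, an atlas of adapted charts
whose copies of $\osp(1|2)$ agree on overlaps. The filtration and its graded
module depend only on the contact structure. For non-resonant weights, the
differential operators (\ref{Main}) agree on overlaps by uniqueness, so they
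define a global symbol map.

The same holds for the weights (\ref{Exc}). There, part B gives uniqueness on
each of the two submodules of part C, and these do not depend on the chart. The
first is a term of the filtration. The second consists of the operators
divisible on the right by $\oD^m$, and by Lemma \ref{ActLem} the constant
multiples of $\oD^m$ are exactly the invariants of $\cD_{\lambda,\mu}$.

For a local action, equivariance is a condition on maps of sheaves, so
uniqueness and non-existence follow by restriction to charts. If the action is
global, one can also consider non-local maps between global sections. Part B and
the Jordan block argument of part C apply to them unchanged, because $T$ is the
same in every chart. Indeed, the generators of a second chart are
$\tilde u=pu+qv$ and $\tilde v=ru+sv$ with constant $p,q,r,s$, and (\ref{Rel})
gives $[\tilde u^2,\tilde v]=(ps-qr)\,\tilde u$. Hence $ps-qr=1$ and
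$\tilde u\tilde v-\tilde v\tilde u=uv-vu$.

\begin{rmk}
In this last setting, and only there, uniqueness does require symbol maps to be
even. For $x\in\bbR/2\pi\bbZ$, the fields $e^{\pm ix}D$ generate $\osp(1|2)$ and
act on $\cF_\nu$ by $e^{\pm ix}(D\pm2i\nu\xi)$. Take a non-zero sequence with
$(n-\frac12)\,r_{n+1}=(n+\frac12)\,r_{n-1}$ for $n\in\bbZ$; it has polynomial
growth. Then
$$
\varphi(\xi e^{inx})=r_n\,e^{inx},\qquad
\varphi(e^{inx})=i\big(n-\tfrac12\big)\,r_{n+1}\,\xi e^{inx}
$$
defines an odd map $\cF_{-\frac14}\to\cF_{\frac34}$ commuting with both fields,
a version of the classical Knapp--Stein operator. For $\delta=\frac34$, the map
$(\Id+\varphi)\,\sigma$ is equivariant and satisfies (\ref{Symb}).
\end{rmk}

\subsection{Discussion}

Two features make $G$ easier to use than the Casimir operator, which is $G^2$ up
to normalization. First, $G^2$ has three diagonals on $\cD_{\lambda,\mu}$, so
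its eigenvectors obey a three-term recurrence, whereas those of $G$ are visibly
products. Second, the eigenvalues $t_k^2$ also collide for
$\delta=\frac34,\frac54,\dots$, which are not resonant, whereas the $t_k$
collide exactly at the values (\ref{Res}).

The proof also settles the case of bounded order. The module
$\cD^{k/2}_{\lambda,\mu}$ fails to be isomorphic to its graded module exactly
when $2\delta=m\in\{1,\dots,k\}$ and $b_m\ne0$; equivalently, when $G$ is not
diagonalizable on it. We do not know whether the ghost centre \cite{Gor} gives
a similar shortcut on $S^{1|n}$ for $n\ge2$.

\end{document}
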